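# Channel Hardening in Large Intelligent Surfaces (LISs): A Short Proof of the Asymptotic Rate Formulas

Claude

*Autonomous unpublished manuscript*

**Abstract**—Jung, Saad, Jang, Kong, and Choi gave asymptotic formulas for the mean and variance of the uplink rate of a large intelligent surface (LIS) with estimation errors, hardware impairments, and correlated Rician interference. They concluded that the rate hardens to a value set by the line-of-sight (LOS) interference. This paper gives one short proof of both of their theorems. The interference is projected onto its own mean, and an elementary Gaussian estimate is applied to the resulting scalar. No central limit theorem, covariance computation, or Taylor approximation of the rate is needed. The proof requires only that the coherent LOS interference dominate the remaining average interference and noise, a condition on which the original analysis also relies. This condition is verified from the LIS geometry and shown to be necessary for the hardening theorem. Without LOS interference, the formula for the mean rate is shown to be false in general.

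**Index Terms**—Large intelligent surface (LIS), channel hardening, ergodic rate, Rician fading, inverse moments.

## I. Introduction

A large intelligent surface (LIS) serves nearby devices through a dense antenna array built into a wall or a similar structure [2]. Although the desired channel is a line-of-sight (LOS) path, the uplink rate is random because of estimation errors, hardware impairments, and non-line-of-sight (NLOS) interference. The reliability of an LIS therefore depends on *channel hardening*, that is, on whether this randomness disappears as the number of antennas grows.

This question was studied by Jung *et al.* in [1]. Their Theorem 1 gives asymptotic expressions for the mean and variance of the rate, and their Theorem 2 gives hardening and the limiting rate. The work in [3] builds on the lemmas of [1] to study outage, and [4] applies a related scaling analysis to pilot contamination. The derivation in [1] computes the mean and variance of each interference component, invokes a central limit theorem, evaluates the covariance of every pair of interferers, and then makes two Taylor approximations. However, the Taylor remainders are not bounded, and [1, Corollary 2] treats as independent a family of products that share a random factor.

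Several general tools are also related to our argument. In [5, Lemma 1], the authors motivate replacing signal and interference powers by their means through Jensen bounds that involve inverse moments. The work in [6] bounds the gap in Jensen's inequality by a constant for common fading laws, and [7] computes logarithmic and inverse moments of noncentral chi-square variables. Splitting interference into coherent and noncoherent parts is standard [8], as is controlling a logarithm by an inverse moment. We use both ideas.

Our contribution is a direct proof of both theorems of [1]. The key observation is that the interference-plus-noise power is bounded below by the squared modulus of *one* conditionally Gaussian scalar, whose mean accounts for all of the coherent power. Every other term is nonnegative and matters only through its expectation. Hence, the dependence among the terms never has to be analyzed.

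The theorems in [1] are printed without hypotheses, but one is needed. We state it in (11) and show that it holds exactly when the conclusion of [1, Theorem 2] does. No lemma of [1] is used.

Section II recalls the model, and Section III contains the whole proof of the main theorem. Section IV determines when its hypothesis holds, and Section V concludes.

*Notations:* The Euclidean norm is $|\cdot|$, the conjugate transpose is $(\cdot)^{\rm H}$, and the entrywise product is $\circ$. We write $\mu_X$ and $\sigma_X^2$ for the mean and variance of $X$. The law $\mathcal{CN}(m,\sigma^2)$ is that of $m$ plus a circularly symmetric Gaussian of variance $\sigma^2\ge0$. Logarithms are natural. Sums over $i$ and $j$ omit the target device $k$.

## II. System Model

We use the model of [1] in compact notation. There are $K$ devices, and device $j$ is at height $z_j>0$ above the center of its own $2L\times2L$ LIS unit. The units are axis-parallel and do not overlap. Unit $k$ carries $M$ antennas on a square lattice of spacing $2L/\sqrt M$.

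### A. Wireless Channel Model

Let $d_{jm}$ be the distance from device $j$ to antenna $m$ of unit $k$. At wavelength $\lambda$, the LOS vector $\boldsymbol h_j^{\rm L}$ has entries
$$\sqrt{z_j/(4\pi d_{jm}^3)}\,\exp(-2\pi{\rm i}\,d_{jm}/\lambda).$$
The desired channel is $\boldsymbol h=\boldsymbol h_k^{\rm L}$. Interferer $j$ has transmit signal-to-noise ratio $\rho_j$ and Rician factor $\kappa_j\in[0,\infty]$. Its channel, multiplied by $\sqrt{\rho_j}$, is
$$\boldsymbol a_j=\boldsymbol\ell_j+\boldsymbol B_j\boldsymbol g_j,\qquad 
\boldsymbol\ell_j=\sqrt{\frac{\rho_j\kappa_j}{\kappa_j+1}}\,\boldsymbol h_j^{\rm L},\qquad 
\boldsymbol B_j=\sqrt{\frac{\rho_j}{\kappa_j+1}}\,\boldsymbol R_{jk}^{1/2}.$$
Here, $\boldsymbol g_j\sim\mathcal{CN}(\boldsymbol 0,\boldsymbol I_P)$, and $\boldsymbol R_{jk}^{1/2}$ is the deterministic $M\times P$ matrix of NLOS paths. Section III allows this matrix to be arbitrary. Section IV uses only the following property of the planar-array matrices of [1], where $\beta_{\rm PL}$ is the path loss exponent:
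$$|B_{jmp}|^2\le \rho_j\,d_{jm}^{-\beta_{\rm PL}}/M. \tag{1}$$

### B. Uplink Data Rate

The normalized matched filter is $\boldsymbol u=\sqrt{1-\tau^2}\,\boldsymbol h+\tau\boldsymbol e$, where $0\le\tau<1$ and the errors $e_m\sim\mathcal{CN}(0,|h_m|^2)$ are independent. The hardware impairments are $\boldsymbol c\sim\mathcal{CN}(\boldsymbol 0,\delta\boldsymbol I_M)$. The vectors $\boldsymbol e$, $\boldsymbol c$, and $\boldsymbol g_j$ are mutually independent. With $\boldsymbol v=\sqrt{\rho_k}\,\boldsymbol h+\sum_j\boldsymbol a_j$, the rate defined by [1, (9)–(14)] is
$$R_k=\log(1+A/I),\qquad A=\rho_k(1-\tau^2)|\boldsymbol h|^4,$$
$$I=\rho_k\tau^2|\boldsymbol e^{\rm H}\boldsymbol h|^2+\sum_j|\boldsymbol u^{\rm H}\boldsymbol a_j|^2+|\boldsymbol u^{\rm H}(\boldsymbol c\circ\boldsymbol v)|^2+|\boldsymbol u|^2. \tag{2}$$

Let $\boldsymbol y_j$ have entries $\tau|h_m|\ell_{jm}$. By independence,
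$$\begin{aligned}
b_j&:={\rm E}[\boldsymbol u^{\rm H}\boldsymbol a_j]=\sqrt{1-\tau^2}\,\boldsymbol h^{\rm H}\boldsymbol\ell_j,\\
s_j&:={\rm Var}[\boldsymbol u^{\rm H}\boldsymbol a_j]=|\boldsymbol y_j|^2+(1-\tau^2)|\boldsymbol B_j^{\rm H}\boldsymbol h|^2+\tau^2\sum_{m,p}|h_mB_{jmp}|^2,\\
w&:={\rm E}|\boldsymbol u^{\rm H}(\boldsymbol c\circ\boldsymbol v)|^2=\delta\sum_m|h_m|^2\,{\rm E}|v_m|^2 .
\end{aligned} \tag{3}$$
Thus, ${\rm E}[I]=D+N$, where
$$D=\sum_j|b_j|^2,\qquad N=\rho_k\tau^2\sum_m|h_m|^4+|\boldsymbol h|^2+\sum_js_j+w. \tag{4}$$
We call $D$ the *coherent power* and $N$ the *residual power*.

In all limits, $M\to\infty$ while $L$, $z_k$, $\rho_k>0$, $\tau$, and $\delta$ stay fixed. The numbers $K$ and $P$, and all parameters of the interferers, may depend on $M$.

## III. Asymptotic Rate Analysis

### A. The Asymptotic Expressions

We first define the quantities that appear in the theorems of [1]. With both integrals taken over $[-L,L]^2$, let
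$$p_k=\frac14\iint\frac{z_k\,{\rm d}x\,{\rm d}y}{(x^2+y^2+z_k^2)^{3/2}}=\tan^{-1}\frac{L^2}{z_k\sqrt{2L^2+z_k^2}},\qquad 
q_k=\iint\frac{z_k^2\,{\rm d}x\,{\rm d}y}{(x^2+y^2+z_k^2)^{3}}.$$
The closed form holds because the first integrand is $\partial_x\partial_y\tan^{-1}\big(xy/(z_k\sqrt{x^2+y^2+z_k^2})\big)$. Put
$$\bar S=\frac{Mp_k}{4\pi L^2},\qquad \bar q=\frac{Mq_k}{64\pi^2L^2},\qquad \bar A=\rho_k(1-\tau^2)\bar S^2,\qquad \bar N=\rho_k\tau^2\bar q+\bar S+\sum_js_j+w.$$
Convergence of Riemann sums gives $|\boldsymbol h|^2/\bar S\to1$ and $\sum_m|h_m|^4/\bar q\to1$. Therefore, whatever the interferers are,
$$\bar A/A\to1,\qquad \bar N/N\to1. \tag{5}$$

The asymptotic moments of $I$ in [1] are $\bar\mu_I=D+\bar N$ and
$$\bar\sigma_I^2=\Big[\rho_k^2\tau^4\bar q^2+\tau^2(2-\tau^2)\bar q+\sum_js_j^2+w^2\Big]+2\Big[\sum_j|b_j|^2s_j+\sum_{i\ne j}{\rm Re}\big(b_ib_j^*\,\boldsymbol y_i^{\rm H}\boldsymbol y_j\big)\Big]. \tag{6}$$
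We treat these only as definitions. With $\nu=\bar\sigma_I^2/\bar\mu_I^2$, the remaining quantities of [1] are
$$\bar\mu_\gamma=\frac{\bar A}{\bar\mu_I}(1+\nu),\qquad 
\bar\sigma_\gamma^2=\frac{\bar A^2}{\bar\mu_I^2}\,\nu(1-\nu),\qquad 
\theta:=\frac{\bar\sigma_\gamma^2}{(1+\bar\mu_\gamma)^2}=\Big(\frac{\bar\mu_\gamma}{1+\bar\mu_\gamma}\Big)^2\frac{\nu(1-\nu)}{(1+\nu)^2}, \tag{7}$$
$$\bar\mu_{R_k}=\log(1+\bar\mu_\gamma)-\frac\theta2,\qquad 
\bar\sigma_{R_k}^2=\theta-\frac{\theta^2}4,\qquad 
\hat\mu_{R_k}=\log\Big(1+\frac{\bar A}{D}\Big). \tag{8}$$

In the symbols of [1], $\bar S^2=\bar p_k$, $D=M^2\hat\mu_{I_k}$, $b_j=\sqrt{\rho_j}\mu_{jk}^{\rm L}$, $s_j=\rho_j(s_{jk}^{\rm L}+s_{jk}^{\rm N1}+s_{jk}^{\rm N2})$, $y_{jm}=\sqrt{\rho_j}\mu_{a_{jmk}}$, and $w=\mu_{Z_k^{\rm w}}$.

### B. Asymptotic Analysis of $R_k$

We compare both the random rate and the expressions in (8) with the single number $\log(1+A/D)$. For $x,y>0$, the ratio $(1+x)/(1+y)$ lies between $1$ and $x/y$, so
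$$|\log(1+x)-\log(1+y)|\le|\log(x/y)|. \tag{9}$$

**Lemma 1.** If $\zeta\sim\mathcal{CN}(m,\sigma^2)$ with $m\neq0$, then ${\rm E}[1/|\zeta|]\le4/|m|$.

*Proof:* By scaling, take $m=1$. The case $\sigma=0$ is trivial. Outside the disc $|z|\le1/2$, we have $1/|z|\le2$. On that disc, the density of $\zeta$ is at most $\exp(-1/(4\sigma^2))/(\pi\sigma^2)\le4/(\pi{\rm e})$, and the integral of $1/|z|$ is $\pi$. Hence, ${\rm E}[1/|\zeta|]\le2+4/{\rm e}<4$. ∎

**Lemma 2.** For all $M$, $K$, and $P$, if $D>0$, then
$${\rm E}\Big[\big(R_k-\log(1+A/D)\big)^2\Big]\le48\sqrt{N/D}. \tag{10}$$

*Proof:* Define
$$t=\sqrt{I/D},\qquad \zeta=\frac1D\sum_jb_j^*\,\boldsymbol u^{\rm H}\boldsymbol a_j .$$
Then ${\rm E}[\zeta]=1$, and $t\ge|\zeta|$ by (2) and the Cauchy–Schwarz inequality. Hence, ${\rm E}[t]\ge1$. Since ${\rm E}[t^2]=1+N/D$, we obtain
$${\rm E}[(t-1)^2]\le N/D.$$

Given $\boldsymbol u$, the variable $\zeta$ is complex Gaussian with mean $\zeta_0=D^{-1}\sum_jb_j^*\boldsymbol u^{\rm H}\boldsymbol\ell_j$. In turn, $\zeta_0$ is complex Gaussian with mean $1$, so it is nonzero almost surely. Applying Lemma 1 twice gives
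$${\rm E}[1/t]\le{\rm E}[1/|\zeta|]\le4\,{\rm E}[1/|\zeta_0|]\le16.$$

Finally, let $x=|\log t|$. By (9), $|R_k-\log(1+A/D)|\le2x$. Moreover,
$$|t-1|/\sqrt t=2\sinh(x/2)\ge x+x^3/24\ge x^2/3,$$
where the last step follows from the arithmetic–geometric mean inequality. The left side of (10) is therefore at most
$$12\,{\rm E}\big[|t-1|/\sqrt t\,\big]\le12\sqrt{{\rm E}[(t-1)^2]\;{\rm E}[1/t]}\le48\sqrt{N/D}.\qquad∎$$

Lemma 2 completes the probabilistic part of the proof. Noise, hardware impairments, and self-interference entered it only through their means. It remains to bound the deterministic expression (6).

**Lemma 3.** Let $\phi=D/\bar\mu_I$. For all large $M$, we have $0\le\theta\le\nu\le1-\phi^2$.

*Proof:* For large $M$, $\tau^2(2-\tau^2)\bar q\le\bar q\le\bar S^2$. The first bracket in (6) then lies in $[0,\bar N^2]$. Since $|\boldsymbol y_j|^2\le s_j$, the second bracket is at least $|\sum_jb_j^*\boldsymbol y_j|^2\ge0$ and at most $(\sum_j|b_j|\sqrt{s_j})^2\le D\bar N$. Thus,
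$$0\le\bar\sigma_I^2\le\bar N^2+2D\bar N=\bar\mu_I^2-D^2 .$$
This gives $0\le\nu\le1-\phi^2$, and (7) then gives $0\le\theta\le\nu$. ∎

We can now prove the main result. Parts (a) and (b) are the conclusions of Theorems 1 and 2 of [1], respectively.

**Theorem 1.** Let $M\to\infty$, with $K$ either fixed or growing. Suppose that $D>0$ and
$$N/D\to0. \tag{11}$$
Then the true variance $\sigma_{R_k}^2$ tends to zero, and

(a) $\mu_{R_k}-\bar\mu_{R_k}\to0$ and $\sigma_{R_k}^2-\bar\sigma_{R_k}^2\to0$;

(b) $\bar\sigma_{R_k}^2\to0$ and $\bar\mu_{R_k}-\hat\mu_{R_k}\to0$.

*Proof:* The left side of (10) equals $\sigma_{R_k}^2+(\mu_{R_k}-\log(1+A/D))^2$. Hence, Lemma 2, (5), and (9) give
$$\sigma_{R_k}^2\to0,\qquad\mu_{R_k}-\hat\mu_{R_k}\to0. \tag{12}$$
By (5) and (11), $\phi\to1$, so Lemma 3 gives $\nu\to0$ and $\theta\to0$. Thus, $\bar\sigma_{R_k}^2\to0$. Since $\bar\mu_\gamma=\phi(1+\nu)\bar A/D$, (9) also gives
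$$|\bar\mu_{R_k}-\hat\mu_{R_k}|\le|\log(\phi(1+\nu))|+\theta/2\to0 .$$
This proves (b). Subtracting the limits in (b) from those in (12) proves (a). ∎

## IV. Range of the Channel Hardening Effect and Performance Bound

Condition (11) is implicit in [1]. Lemma 5 there asserts that $\bar N/M^2\to0$, and the discussion after Theorem 2 justifies the Taylor approximations by taking $\bar\mu_I$ to be of exact order $M^2$. Together, these statements give (11). We now verify (11) directly and then show that it is necessary.

In this section, the heights $z_j$ and powers $\rho_j$ are uniformly bounded, and $\beta_{\rm PL}>2$. The value used in [1] is $\beta_{\rm PL}=3.7$.

**Lemma 4.** Let $\Lambda=\sum_j\max_m|\ell_{jm}|$. Uniformly in $K$ and $P\ge1$,
$$D=\mathcal O(M^2),\qquad N=\mathcal O\big(M(P+\Lambda^2)\big),\qquad\Lambda=\mathcal O(K^{1/4}).$$
Moreover, $\Lambda=\mathcal O(1)$ if the Rician factors vanish beyond a fixed distance or decay exponentially with distance.

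*Proof:* See Appendix A. ∎

Suppose that $P=o(M)$ and that $\hat\mu_{I_k}=D/M^2$ stays away from zero, which means that the performance bound $\hat\mu_{R_k}$ stays bounded. Lemma 4 then gives (11) for every $K=o(M^2)$. Under either the LOS cutoff or the Rician factor law of [1, Section V], it gives (11) with *no* relation between $K$ and $M$.

One LOS interferer normally suffices to keep $D/M^2$ away from zero. If interferer $j$ is fixed and $\rho_j,\kappa_j>0$, then $b_j/M$ converges to a positive multiple of
$$\iint (d_kd_j)^{-3/2}\exp\big(2\pi{\rm i}(d_k-d_j)/\lambda\big)\,{\rm d}x\,{\rm d}y,$$
where $d_k$ and $d_j$ are the distances from the two devices to the point $(x,y)$ of unit $k$. This integral is an entire function of $1/\lambda$ and is positive at $1/\lambda=0$. It is therefore nonzero outside a discrete set of wavelengths.

The next result shows that (11) excludes no case in which [1, Theorem 2] is true. Note that $\hat\mu_{R_k}$ is finite only if $D>0$.

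**Theorem 2.** If $D>0$ and the limits in Theorem 1(b) hold, then $N/D\to0$.

*Proof:* Since $0\le\theta\le1$, we have $\bar\sigma_{R_k}^2\ge3\theta/4$, so $\theta\to0$. The second limit in (b) then gives $(1+\bar\mu_\gamma)/(1+\bar A/D)\to1$. By Lemma 4, $\bar A/D$ stays away from zero, and hence
$$\phi(1+\nu)=\bar\mu_\gamma D/\bar A\to1.$$
As $\nu\le1$, both $\phi$ and $\bar\mu_\gamma$ stay away from zero. So does $1-\nu\ge\phi^2$. Now (7) and $\theta\to0$ force $\nu\to0$. Thus, $\phi\to1$, which is (11) by (5). ∎

We do not claim that (11) is necessary for part (a) alone. However, part (a) is also false if no hypothesis is imposed.

**Proposition 1.** Let $P$ be fixed, $\tau=0$, and $\kappa_j=0$ for all interferers. For every sufficiently large fixed $\delta$, and for $K$ either fixed or growing,
$$\liminf_{M\to\infty}\,(\bar\mu_{R_k}-\mu_{R_k})>0.$$

*Proof:* See Appendix B. ∎

In this example, the hardware term is asymptotically exponential and does not concentrate, so a second-order expansion does not become exact.

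## V. Conclusions

We have derived the asymptotic mean, variance, and performance bound of [1] from one projection and one inverse-moment estimate. The argument also gives an explicit mean-square error bound for every finite array. Its hypothesis, that the coherent power dominates the residual power, has been verified from the LIS geometry and shown to be equivalent to the hardening theorem of [1]. With purely NLOS interference, the formula for the mean rate need not be asymptotically exact.

## Appendix A: Proof of Lemma 4

Number the interferers $n=1,2,\ldots$ in order of increasing horizontal distance $r_n$ from the square occupied by unit $k$. Since the units do not overlap, $r_n\ge L$. The units of the first $n$ interferers lie in a square of half-side $2L+r_n\le3r_n$. Comparing areas gives $4L^2n\le36r_n^2$, so $d_{nm}\ge r_n\ge L\sqrt n/3$.

The definition of $\boldsymbol\ell_n$ and (1) now give
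$$\max_m|\ell_{nm}|^2=\mathcal O\big(\min(1,\kappa_n)\,n^{-3/2}\big),\qquad 
\max_m\sum_p|B_{nmp}|^2=\mathcal O\big(Pn^{-\beta_{\rm PL}/2}/M\big). \tag{13}$$
Both bounds are summable in $n$, and $|h_m|=\mathcal O(1)$. From (3) and the Cauchy–Schwarz inequality,
$$\begin{aligned}
D&\le|\boldsymbol h|^2\sum_j|\boldsymbol\ell_j|^2=\mathcal O(M^2),\\
\sum_js_j&\le\sum_j|\boldsymbol y_j|^2+|\boldsymbol h|^2\sum_{j,m,p}|B_{jmp}|^2=\mathcal O(MP),\\
{\rm E}|v_m|^2&\le(\sqrt{\rho_k}\,|h_m|+\Lambda)^2+\sum_{j,p}|B_{jmp}|^2=\mathcal O(1+\Lambda^2+P/M).
\end{aligned}$$
Substitution into (3) and (4) bounds $N$.

Summing the square roots of the first bound in (13) gives $\Lambda=\mathcal O(\sum_{n<K}n^{-3/4})=\mathcal O(K^{1/4})$. Under a cutoff, this sum has boundedly many nonzero terms. Under exponential decay, its terms are $\mathcal O(\exp(-c_0\sqrt n))$ for some $c_0>0$. In both cases, $\Lambda=\mathcal O(1)$. ∎

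## Appendix B: Proof of Proposition 1

Here, $\boldsymbol u=\boldsymbol h$ and $D=0$. Conditioning on $\boldsymbol v$ shows that the hardware term in (2) equals $TX$, where $T=\delta|\boldsymbol h\circ\boldsymbol v|^2$ and $X$ is a unit-mean exponential variable. By (13),
$${\rm E}\big|\boldsymbol h\circ(\boldsymbol v-\sqrt{\rho_k}\,\boldsymbol h)\big|^2=\mathcal O(1),$$
whereas $|\boldsymbol h\circ\boldsymbol h|^2/\bar q\to1$ and $\bar q$ is proportional to $M$. Hence, $w/(\delta\rho_k\bar q)\to1$, and $T/w\to1$ in probability.

We first bound the true mean. For fixed $\delta$, there is a $c_0>0$ such that $|\boldsymbol h|^2/w\ge c_0$ for all large $M$. Then
$$R_k-\log\frac Aw=\log\Big(1+\frac IA\Big)-\log\frac Iw\le\frac IA-\log\Big(c_0+\frac{TX}w\Big).$$
The first term on the right has mean $N/A\to0$. The second is bounded above by $-\log c_0$ and converges in distribution to $-\log(c_0+X)$. Fatou's lemma gives
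$$\limsup\big(\mu_{R_k}-\log(A/w)\big)\le-{\rm E}[\log X]<0.58, \tag{14}$$
since $-{\rm E}[\log X]$ is Euler's constant.

Next, $\bar\mu_I-w=\bar S+\sum_js_j\le CM$ with $C$ independent of $\delta$. For sufficiently large $\delta$, we thus have $w/\bar\mu_I\ge0.99$ for all large $M$. By (6), (7), and Lemma 3, $\nu\ge(w/\bar\mu_I)^2\ge0.98$ and $\theta\le1-\nu\le0.02$. Therefore,
$$\bar\mu_{R_k}-\log(\bar A/w)\ge\log(0.99\cdot1.98)-0.01>0.66 .$$
Together with (14) and $\bar A/A\to1$, this gives $\liminf(\bar\mu_{R_k}-\mu_{R_k})\ge0.08$. ∎
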